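\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Cylindrical tangent cones to special Lagrangians]{A short proof of uniqueness for integrable cylindrical tangent cones to special Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\onab}{\overline{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
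\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins and Li that a multiplicity one tangent cone $\bR^k\times\bfC$ of an exact special Lagrangian is unique when $\bfC$ is integrable, has smooth connected link, and has dimension at least three. The proof rests on a single three-scale inequality for the primitive of the Liouville form. It also gives a polynomial rate of convergence in all these dimensions, which Collins and Li obtained for $\dim\bfC\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

By the monotonicity formula, a minimal submanifold is close to a cone at every small scale around a singular point. The formula does not prevent this cone from drifting as the scale shrinks, and the uniqueness problem for tangent cones asks whether it can. When some tangent cone has multiplicity one and an isolated singularity, uniqueness was proved by Allard--Almgren \cite{AA} under an integrability hypothesis, and by Simon \cite{Simon83} in general.

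The next case is a cylinder $\bR^k\times\bfC$ over a cone with an isolated singularity. For minimizing hypersurfaces, Simon \cite{Simon94} and Sz\'ekelyhidi \cite{Sz} proved uniqueness for many such cylinders, controlling the region near the axis with comparison surfaces that are special to codimension one. Collins--Li \cite{CL} found a substitute for exact special Lagrangians.

A \emph{special Lagrangian} in an open subset of $\bC^n$ is a locally integral $n$-current $N$, without boundary there, calibrated by ${\rm Re}\,\Omega$, where $\Omega$ is the standard holomorphic volume form. Such a current is area minimizing, and its regular part $N_{reg}$ is Lagrangian \cite{HL}. It is \emph{exact} if the Liouville form $\lambda$ restricts to $d\beta$ for some function $\beta$ on $N_{reg}$, which we call a \emph{primitive}. Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.1]{CL}.

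\begin{thm}[Collins--Li]\label{thm: main1}
Let $N$ be an exact special Lagrangian in a neighborhood of $0\in\bC^n$. Assume that one tangent cone of $N$ at $0$ is $\mfC=\bR^k\times\bfC$, with multiplicity one, where $\bfC$ is a special Lagrangian cone of dimension at least $3$ with smooth, connected link. If $\bfC$ is integrable (Definition~\ref{defn: int}), then $N$ has no other tangent cone at $0$.
\end{thm}

The same argument gives a rate. Write $d^H$ for the Hausdorff distance.

\begin{thm}\label{thm: main2}
In the setting of Theorem~\ref{thm: main1} there are $\alpha=\alpha(\mfC)>0$ and $C>0$ such that, for all small $\rho$,
\[
d^H\big(\supp(\rho^{-1}N)\cap\overline B_1,\ \mfC\cap\overline B_1\big)\leq C\rho^\alpha .
\]
\end{thm}

\begin{rk}
Theorem~\ref{thm: main2} is proved in \cite{CL} when $\dim\bfC\geq5$, and dimensions $3$ and $4$ are left open there. Ye \cite{Ye} recently obtained polynomial decay, and a description of the nearby singular set, when $\bfC$ is stable in the sense of Joyce. The remaining cases appear to be new. They include the Harvey--Lawson cone in $\bC^4$: the Harvey--Lawson cone in $\bC^m$ is integrable for $m\neq8,9$ \cite[Section 2.1]{CL}, but is not stable for $m>3$. Integrability cannot be dropped from Theorem~\ref{thm: main2}, by the logarithmically converging examples of Chen--Lien \cite{ChenLien}.
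\end{rk}

In \cite{CL}, $N$ is described by local potentials in Darboux charts, and these are extended to a quantified distance from the axis. An induction over scales then updates the model cylinder, with three cases according to which of three quantities dominates. Ye \cite{Ye} removes the case distinction for stable cones, but keeps the local potentials and the quantitative extension. Stability excludes the non-linear harmonic functions of degree between $0$ and $2$, which Theorem~\ref{thm: main1} allows.

Our approach is to iterate on $\beta$ alone. This function is harmonic on $N$, it makes no reference to a model cone, and its gradient measures the speed at which $\rho^{-1}N$ moves as $\log\rho$ varies. At scales where $N$ is near $\mfC$, a multiple of $\beta$ is near a harmonic function $u$ on $\mfC$. The main point is that
\[
u=R\del_Rf-2f
\]
for a bounded harmonic function $f$, where $R$ is the distance to the origin. Hence $u$ has no term of degree two, which is the scale invariant degree for $\beta$. The size of $\beta$ at one scale is therefore much smaller than the sum of its sizes at a larger and a smaller scale. Summing this inequality shows that $\rho^{-1}N$ travels only a short distance. Since $f$ is constructed only in the limit, no Darboux charts are needed, and $N$ is written as a graph only over compact sets away from the axis.

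Several ideas are borrowed. The use of the harmonic functions $\beta$ and $y_j$ to bound a potential, by integrating in the radial and axial directions, is the key observation of Collins--Li. Lemma~\ref{lem: quad} is also theirs, with a different proof, and the smallness of $\beta$ in Lemma~\ref{lem: small} is also established in \cite[Section 3]{Ye}. Removing a Jacobi field by the choice of a comparison cone goes back to \cite{AA}. Blow-up arguments that compare the radial derivative with the distance to the best cone appear in \cite{Simon93}, and for special Lagrangians in \cite[Section 3.1]{Li}. Three-scale inequalities are used in \cite{Simon83,Simon94,Sz}. The proofs below rely on none of the results of these papers, only on the classical facts listed in Section~\ref{sec: basic}.

Section~\ref{sec: basic} contains elementary lemmas on harmonic functions. Section~\ref{sec: pot} constructs $f$. Section~\ref{sec: decay} proves the three-scale inequality and both theorems.

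\subsection{Notation}
\begin{itemize}
\item The position vector of $\bC^n=\bC^k\times\bC^m$, $m\geq3$, is $X=(z,z')$, with $z=x+\sqrt{-1}y$. We put $R=|X|$, $r=|z'|$ and $B_s=\{R<s\}$.
\item $J$ is the complex structure, $\omega=\langle J\cdot,\cdot\rangle$ and $\lambda=\langle JX,\cdot\rangle$. Our $\beta$ is twice the one in \cite{CL}.
\item $\mfC=\{y=0\}\times\bfC$ has multiplicity one, and $\bfC\subset\bC^m$ has smooth, connected link. We put $\mfC^*=\mfC\cap\{r>0\}$ and write its points as $(x,z')$. The manifolds $\mfC^*\cap B_s$ and $S=\mfC^*\cap\del B_1$ are connected.
\item $e_1,\dots,e_k$ is the standard basis of $\bR^k$, and $\del_j=\del/\del x_j$.
\item $\nabla$, $\dv$, $\Delta=\dv\nabla$ and the normal projection $\perp$ refer to the submanifold at hand, and $\onab$ is the Euclidean gradient. Integrals over a current use its mass measure, and $N_\rho=\rho^{-1}N$.
\item $N_i\to\mfC$ means that the $N_i$ are special Lagrangians in balls exhausting $\bC^n$ which converge to $\mfC$ as currents.
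\end{itemize}

\section{Preliminary Results}\label{sec: basic}

Besides interior elliptic estimates and unique continuation for harmonic functions, we use the following classical facts. Here $N$ is any special Lagrangian.

\begin{itemize}
\item[(F1)] $N$ is stationary. For $p\in\supp N$, the mass of $B_s(p)$ divided by $\omega_ns^n$ is nondecreasing in $s$ and at least $1$, where $\omega_n$ is the volume of the unit $n$-ball. The function $R^{-n-2}|X^\perp|^2$ is integrable near $0$. If $\rho_i\to0$, a subsequence of $N_{\rho_i}$ converges to a special Lagrangian cone. See \cite{SimonBook}.
\item[(F2)] If $N_i\to\mfC$, the mass measures converge. By Allard's theorem \cite{Allard}, in any compact subset of $\{r>0\}$ the current $N_i$ is eventually the multiplicity one graph of a normal field over $\mfC^*$, and these fields tend to zero smoothly.
\item[(F3)] The singular set of $N$ has Hausdorff dimension at most $n-2$ \cite{Almgren}.
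\item[(F4)] On a submanifold of Euclidean space with finite volume and bounded mean curvature, $H^1_0$ embeds continuously in $L^q$ for some $q>2$ \cite{MS}.
\item[(F5)] At a smooth special Lagrangian, the linearization of the equations $\omega={\rm Im}\,\Omega=0$ in a normal direction $JY$ says that $\nabla Y$ is symmetric and $\dv Y=0$ \cite{McLean}.
\end{itemize}

We use the graphs in (F2) to compare functions on $N_i$ with functions on $\mfC^*$. The set $\{r=0\}\cup\del B_s$ carries no mass of $\mfC$. So if functions $w_i$ on $N_i\cap B_s$ are uniformly bounded and converge to a continuous $w$ locally uniformly on $\mfC^*\cap B_s$, then
\begin{equation}\label{eq: bddConv}
\int_{N_i\cap B_s}w_i\longrightarrow\int_{\mfC\cap B_s}w .
\end{equation}

\subsection{Harmonic functions on the cylinder}

\begin{defn}\label{defn: int}
The cone $\bfC$ is {\bf integrable} if
\begin{itemize}
\item[(i)] its homogeneous harmonic functions of degree one form a space of dimension $2m$, and
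\item[(ii)] it lies in a smooth finite dimensional family $\bfC_t$ of special Lagrangian cones, with $\bfC_0=\bfC$, whose normal velocities at $t=0$ include $J\nabla q$ for every homogeneous harmonic function $q$ of degree two on $\bfC$.
\end{itemize}
\end{defn}

This is \cite[Definition 2.2]{CL}, phrased on the cone instead of its link. That definition also asks that the two spaces of harmonic functions have constant dimension along the family, which we do not need.

By (i), every harmonic function of degree one on $\bfC$ is the restriction of a linear function. To see this it suffices to check that restriction is injective. If $\langle e,\cdot\rangle$ vanishes on $\bfC$ with $e\neq0$, then $Je$ is everywhere tangent to $\bfC$, so $\bfC$ is invariant under translation along $Je$. It is then smooth at its vertex, hence a plane, and a plane violates (i).

We call a function on $\mfC^*\cap B_\rho$, $0<\rho\leq\infty$, \emph{admissible} if it is harmonic and is bounded on $\mfC^*\cap B_s$ for each $s<\rho$.

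\begin{lem}\label{lem: expansion}
There are numbers $0=\mu_0<\mu_1\leq\mu_2\leq\cdots\to\infty$ and an orthonormal basis $\psi_l$ of $L^2(S)$, with $\psi_0$ constant, such that every admissible function has the form
\[
u=\sum_{l\geq0}a_lR^{\mu_l}\psi_l .
\]
For each fixed $R$ this series converges in $L^2(S)$, and its termwise $R$-derivative converges in $L^2(S)$ to $\del_Ru$.
\end{lem}

\begin{proof}
The manifold $S$ is minimal in the sphere and has finite volume. By (F4) and Rellich's theorem on compact subsets, $H^1_0(S)\subset L^2(S)$ is compact. Let $\psi_l$ be a basis of Dirichlet eigenfunctions, and write the eigenvalues as $\mu_l(\mu_l+n-2)$ with $\mu_l\geq0$.

Since $m\geq3$ we have $r^{-1}\in L^2(S)$. Cutting off on $\{\tau<r<2\tau\}$ and letting $\tau\to0$, we see that $H^1_0(S)$ contains every bounded smooth function with gradient $O(r^{-1})$. In particular it contains the constants, and $0=\mu_0<\mu_1$ because $S$ is connected.

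If $u$ is admissible, interior estimates on balls of radius comparable to $r$ give $|\nabla u|\leq C_sr^{-1}$ in each $B_s$. So $u(R\,\cdot)$ is bounded in $H^1_0(S)$, locally uniformly in $R$, and we may pair the equation $\Delta u=0$ with $\psi_l$. The coefficient $u_l(R)=\int_Su(R\,\cdot)\psi_l$ then solves
\[
R^2u_l''+(n-1)Ru_l'=\mu_l(\mu_l+n-2)u_l
\]
weakly. As it is bounded near $0$, it equals $a_lR^{\mu_l}$. The gradient bound also shows that $\del_Ru(R\,\cdot)$ lies in $L^2(S)$ and has coefficients $u_l'(R)$.
\end{proof}

Let $\mfH$ be the space of admissible functions on $\mfC^*$ that are homogeneous of degree two. It is finite dimensional by Lemma~\ref{lem: expansion}.

\begin{lem}\label{lem: quad}
Let $\bfC$ be integrable and $h\in\mfH$. Then $J\nabla h=(AX)^\perp+J\nabla q$, where $A\in\mathfrak{su}(n)$ and $q$ is a homogeneous harmonic function of degree two on $\bfC$.
\end{lem}

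\begin{proof}
By Lemma~\ref{lem: expansion}, the admissible functions on $\mfC^*$ that are $O(1+R^2)$ form a finite dimensional space. This space is preserved by translations in $x$, hence by each $\del_j$. So $\del_j\del_lh$ is admissible and homogeneous of degree zero, and therefore constant. Thus
\[
h=\sum a_{jl}x_jx_l+\sum x_jh_j(z')+h_0(z')
\]
with $a$ real and symmetric. The equation $\Delta h=0$ says that $h_1,\dots,h_k$ and $q=h_0+\frac{\tr a}{m}r^2$ are harmonic on $\bfC$. For $j\geq1$ the function $h_j$ has degree one, so $h_j={\rm Re}\,L_j$ with $L_j$ complex linear. Then $h-q$ is the restriction of the trace-free Hermitian form
\[
H=\sum a_{jl}z_j\bar z_l+{\rm Re}\sum\bar z_jL_j(z')-\frac{\tr a}{m}|z'|^2 .
\]
Hence $J\onab H=AX$ with $A\in\mathfrak{su}(n)$, and $J\nabla H=(AX)^\perp$ because $\mfC$ is Lagrangian.
\end{proof}

\subsection{Harmonic functions on the special Lagrangian}

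Let $N$ be an exact special Lagrangian. Since $J$ exchanges the tangent and normal spaces of $N_{reg}$,
\begin{equation}\label{eq: gradients}
\nabla\beta=J(X^\perp),\qquad\nabla y_j=J(e_j^\perp).
\end{equation}
Both $\beta$ and $y_j$ are harmonic on $N_{reg}$, because $N_{reg}$ is minimal and the Killing fields $JX$ and $Je_j$ have zero divergence along every plane.

The singular set does not affect integration by parts. Precisely, $\int_N\dv Z=0$ if $Z$ is a locally Lipschitz tangent field on $N_{reg}$, vanishing outside a compact subset of the ambient domain, with $Z$ and $\dv Z$ bounded. Indeed, by (F3) we can cover the singular points in that compact set by finitely many balls whose radii $s_a$ have $\sum s_a^{n-1}$ as small as we like. By (F1), cutting off $Z$ on the doubled balls changes the integral by at most $C\sum s_a^{n-1}$.

This has two standard consequences. First, let $w\geq0$ be smooth on $N_{reg}\cap B_s(p)$, with $p\in N_{reg}$. If $w,\nabla w,\Delta w$ are bounded and $\Delta w\geq-\Lambda$ for a constant $\Lambda\geq0$, then
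\begin{equation}\label{eq: meanValue}
w(p)\leq\frac1{\omega_ns^n}\int_{N\cap B_s(p)}(w+\Lambda s^2).
\end{equation}
This is the mean value inequality \cite[Corollary 1.17]{CM}, whose proof uses only the divergence theorem, for the subharmonic function $w+\Lambda|X-p|^2$. Second, if $\beta$ is bounded near $\overline B_4$, then
\begin{equation}\label{eq: Cacc}
\|X^\perp\|_{L^2(N\cap B_2)}=\|\nabla\beta\|_{L^2(N\cap B_2)}\leq\|\beta\|_{L^2(N\cap B_4)} .
\end{equation}
For this take $Z=\zeta^2\beta\nabla\beta$ with $\zeta=\min\{1,(2-R/2)_+\}$, which gives $\int\zeta^2|\nabla\beta|^2\leq4\int\beta^2|\nabla\zeta|^2$.

Exactness does not by definition include a bound on $\beta$. The next lemma supplies one.

\begin{lem}\label{lem: small}
Let $N_i\to\mfC$ be exact, with primitives $\beta_i$. After adding a constant to each $\beta_i$, we have $\beta_i\to0$ uniformly on bounded sets.
\end{lem}

\begin{proof}
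The form $\lambda$ vanishes on the connected manifold $\mfC^*$. By (F2) we can therefore choose the constants so that $\beta_i\to0$ locally uniformly on $\mfC^*$. Fix $L$ and put $w_i=\beta_i^2/(1+\beta_i^2)$. As $\Delta\beta_i=0$ and $|\nabla\beta_i|\leq R$, the quantities $w_i,\nabla w_i,\Delta w_i$ are uniformly bounded in $B_{L+1}$. By \eqref{eq: bddConv}, $\int_{N_i\cap B_{L+1}}w_i\to0$. Now \eqref{eq: meanValue} and (F1) give $\limsup_i\sup_{B_L}w_i\leq Cs^2$ for every $s\in(0,1)$. So $w_i$, and with it $\beta_i$, tends to zero uniformly in $B_L$.
\end{proof}

Finally, stationarity applied to the field $\phi X$, with $\phi\in C^1_c$, gives
\begin{equation}\label{eq: firstVar}
\int_N\big(n\phi+\langle X,\onab\phi\rangle\big)=\int_N\langle X^\perp,\onab\phi\rangle .
\end{equation}

\begin{lem}\label{lem: doubling}
If $N$ is special Lagrangian near $\overline B_2$, then
\[
\|y\|_{L^2(N\cap B_2)}\leq C(n)\big(\|y\|_{L^2(N\cap B_1)}+\|X^\perp\|_{L^2(N\cap B_2)}\big).
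\]
\end{lem}

\begin{proof}
By approximation we may take $\phi=g(R)|y|^2$ in \eqref{eq: firstVar}, where $g=(\max\{R,1\}^{-n-2}-2^{-n-2})_+$. The left side equals
\[
(n+2)\Big(\int_{N\cap B_1}|y|^2-2^{-n-2}\int_{N\cap B_2}|y|^2\Big).
\]
Since $\langle X^\perp,\onab R\rangle=|X^\perp|^2/R$, the right side is at most $C\int_{N\cap B_2}(|X^\perp|^2+|y||X^\perp|)$ in absolute value. Young's inequality finishes the proof.
\end{proof}

\section{Existence of a Limiting Potential}\label{sec: pot}

We now show that blow-up limits of $\beta$ have no quadratic part. This is the only step of the proof that needs integrability.

\begin{prop}\label{prop: potential}
Let $\bfC$ be integrable. Let $N_i\to\mfC$ be exact, with primitives $\beta_i$ such that $\delta_i:=\|\beta_i\|_{L^2(N_i\cap B_4)}>0$. Along a subsequence, the functions $\beta_i/\delta_i$ are uniformly bounded in $B_2$ and converge in $C^\infty_{loc}(\mfC^*\cap B_4)$ to an admissible function $u$. Moreover
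\[
u=R\del_Rf-2f\quad\text{on }\mfC^*\cap B_2
\]
for an admissible function $f$. In particular, the expansion of $u$ has no term with $\mu_l=2$.
\end{prop}

\begin{proof}
We pass to subsequences freely. By Lemma~\ref{lem: small}, $\beta_i$ is bounded in $B_5$ for large $i$. So \eqref{eq: meanValue} applies to $\beta_i^2$ with $\Lambda=0$, and bounds $\beta_i/\delta_i$ uniformly in each $B_s$, $s<4$. Interior estimates then give the limit $u$. Once $f$ is found, the last assertion follows from Lemma~\ref{lem: expansion}, because $R\del_R-2$ multiplies the $l$-th term of $f$ by $\mu_l-2$.

\medskip
\noindent{\bf Step 1: a comparison cylinder.}
Put $\mfC_t=\bR^k\times\bfC_t$ and $K=\mfC\cap\overline B_1\cap\{r\geq\frac12\}$. For $M$ close to $\mfC$, write $V[M]$ for the normal field on $\mfC^*$ whose graph is $M$, where this is defined. Let $\Pi$ be the $L^2(K)$-orthogonal projection onto the finite dimensional space $\{J\nabla h|_K:h\in\mfH\}$. For $A\in\mathfrak{su}(n)$ and $t$ small, consider the maps into this space given by
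\[
F_i(A,t)=\Pi\big(V[e^AN_i]-V[\mfC_t]\big),\qquad F(A,t)=\Pi\big(V[e^A\mfC]-V[\mfC_t]\big).
\]
By (F2), $F_i\to F$ in $C^1$ on a fixed neighborhood of $(0,0)$. We have $F(0,0)=0$, and $dF(0,0)$ is surjective by Lemma~\ref{lem: quad} and Definition~\ref{defn: int}(ii). The implicit function theorem gives $(A_i,t_i)\to(0,0)$ with $F_i(A_i,t_i)=0$.

Replace $N_i$ by $e^{A_i}N_i$ and $\beta_i$ by $\beta_i\circ e^{-A_i}$. This changes neither $\delta_i$ nor $u$. Set
\[
W_i=V[N_i]-V[\mfC_{t_i}],\qquad\epsilon_i=\delta_i+\|y\|_{L^2(N_i\cap B_1)}+\sup_K|W_i| .
\]
Then $\Pi W_i=0$, and we may assume that $\delta_i/\epsilon_i\to\kappa\in[0,1]$.

\medskip
\noindent{\bf Step 2: convergence of $W_i/\epsilon_i$.}
By Lemma~\ref{lem: doubling} and \eqref{eq: Cacc}, $\|y\|_{L^2(N_i\cap B_2)}\leq C\epsilon_i$. Applying \eqref{eq: meanValue} to $|y|^2$, we get
\begin{equation}\label{eq: supBound}
|\beta_i|+|y|\leq C_s\epsilon_i\quad\text{on }N_i\cap B_s,\text{ for each }s<2 .
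\end{equation}
By interior estimates, $\nabla\beta_i$ and $\nabla y_j$ are $O(\epsilon_i)$ over each compact subset of $\mfC^*\cap B_2$.

Write $V_i=V[N_i]$. The normal space of $\mfC^*$ is constant along rays and along the $x$ directions, so $\del_RV_i$ and $\del_jV_i$ are normal to $\mfC^*$. Let $\pi_i$ be the orthogonal projection from the normal space of $\mfC^*$ at $X$ to that of $N_i$ at $X+V_i(X)$. It tends to the identity locally uniformly. The vectors $X+R\del_RV_i$ and $e_j+\del_jV_i$ are tangent to $N_i$, so on $N_i$
\[
(X+V_i)^\perp=\pi_i(V_i-R\del_RV_i),\qquad e_j^\perp=-\pi_i(\del_jV_i).
\]
The field $V[\mfC_{t_i}]$ is homogeneous of degree one, is independent of $x$, and takes values in $\{0\}\times\bC^m$. Together with \eqref{eq: gradients}, this gives the exact identities
\begin{equation}\label{eq: identities}
\begin{gathered}
\nabla\beta_i=J\pi_i(W_i-R\del_RW_i),\qquad\nabla y_j=-J\pi_i(\del_jW_i),\\
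y_j=\langle W_i,Je_j\rangle .
\end{gathered}
\end{equation}
Thus $R\del_RW_i-W_i$ and $\del_jW_i$ are $O(\epsilon_i)$ on compact subsets of $\mfC^*\cap B_2$.

Any $(x,z')\in\mfC^*\cap B_2$ is reached from $(0,z'/r)\in K$ by a radial segment followed by a segment in the $x$ directions, both lying in $\mfC^*\cap B_2$. Integrating along them gives, for any function $v$ and exponent $a$,
\begin{equation}\label{eq: path}
\begin{aligned}
v(x,z')={}&r^av(0,z'/r)+r^a\int_1^r(R\del_Rv-av)(0,\tau z'/r)\,\frac{d\tau}{\tau^{a+1}}\\
&+\sum_jx_j\int_0^1\del_jv(\tau x,z')\,d\tau .
\end{aligned}
\end{equation}
With $v=W_i$ and $a=1$, this shows that $W_i=O(\epsilon_i)$ on compact subsets of $\mfC^*\cap B_2$.

Now $W_i$ is the difference of two solutions of the minimal surface system, both tending to zero smoothly. It therefore solves a homogeneous linear elliptic system with smoothly converging coefficients. By interior estimates,
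\[
W_i/\epsilon_i\to JY\quad\text{in }C^\infty_{loc}(\mfC^*\cap B_2)
\]
for a tangent field $Y$. Subtract the special Lagrangian equations of the two graphs and divide by $\epsilon_i$. In the limit, (F5) shows that $\nabla Y$ is symmetric and $\dv Y=0$.

\medskip
\noindent{\bf Step 3: the potential.}
Dividing the first identity in \eqref{eq: identities} by $\epsilon_i$ gives $\kappa\nabla u=R\del_RY-Y$ in the limit. The symmetry of $\nabla Y$ gives $\nabla\langle X,Y\rangle=Y+R\del_RY$. So the function $h=\frac12(\langle X,Y\rangle-\kappa u)$ satisfies
\[
\nabla h=Y,\qquad\Delta h=0,\qquad R\del_Rh-2h=\kappa u .
\]
By the last identity in \eqref{eq: identities}, $\del_jh$ is the limit of the functions $y_j/\epsilon_i$ on $N_i$. So by \eqref{eq: supBound}, both $\del_jh$ and $R\del_Rh-2h$ are bounded on all of $\mfC^*\cap B_s$, for each $s<2$. Apply \eqref{eq: path} with $v=h$ and $a=2$. Since $r^2\int_1^r\tau^{-3}d\tau=\frac12(r^2-1)$ is bounded, $h$ is bounded on each $\mfC^*\cap B_s$. Thus $h$ is admissible.

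\medskip
\noindent{\bf Step 4: $\kappa>0$.}
Suppose $\kappa=0$. Then $h$ is homogeneous of degree two, so it extends to an element of $\mfH$. On $K$ we get
\[
J\nabla h=\Pi(J\nabla h)=\lim_i\Pi W_i/\epsilon_i=0,
\]
and $\nabla h\equiv0$ by unique continuation. Hence $\sup_K|W_i|=o(\epsilon_i)$, and $y/\epsilon_i\to0$ locally uniformly on $\mfC^*\cap B_2$. By \eqref{eq: supBound} and \eqref{eq: bddConv}, $\|y\|_{L^2(N_i\cap B_1)}=o(\epsilon_i)$. All three terms in the definition of $\epsilon_i$ are then $o(\epsilon_i)$, which is absurd. So $\kappa>0$, and we take $f=h/\kappa$.
\end{proof}

\section{The Decay Estimate}\label{sec: decay}

From now on $N$ is as in Theorem~\ref{thm: main1}. For small $\rho$ define
\[
E(\rho)^2=\rho^{-n-4}\inf_{c\in\bR}\int_{N\cap B_{4\rho}}(\beta-c)^2,\qquad D(\rho)^2=\rho^{-n-2}\int_{N\cap B_{2\rho}}|\nabla\beta|^2 .
\]
These quantities are scale invariant, since $\rho^{-2}\beta(\rho\,\cdot)$ is a primitive on $N_\rho$. We measure the distance from $N_\rho$ to $\mfC$ by
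\[
\Phi(\rho)=\sup\Big\{\Big|\int_{N_\rho}\phi-\int_\mfC\phi\Big|:\ \phi\in C^1_c(B_2),\ |\onab\phi|\leq1\Big\}.
\]
For a sequence $\rho_i\to0$, we have $\Phi(\rho_i)\to0$ if and only if $N_{\rho_i}\to\mfC$. One direction follows from (F2) and the Arzel\`a--Ascoli theorem. The other holds because every subsequential limit of $N_{\rho_i}$ is a calibrated cone, and so is determined by its mass measure in $B_2$.

By hypothesis some such sequence exists. Applying Lemma~\ref{lem: small} to it shows that $\beta$ is bounded near $0$ and that
\begin{equation}\label{eq: start}
\liminf_{\rho\to0}\big(\Phi(\rho)+E(\rho)\big)=0 .
\end{equation}
By \eqref{eq: Cacc} and the integrability of $R^{-n-2}|X^\perp|^2$,
\begin{equation}\label{eq: DE}
D(\rho)\leq E(\rho)<\infty\ \text{ for small }\rho,\qquad\lim_{\rho\to0}D(\rho)=0 .
\end{equation}

\begin{prop}\label{prop: three}
There are $\theta=\theta(\mfC)\in(0,\frac12)$ and $\epsilon>0$ such that, whenever $\rho\leq\epsilon$ and $\Phi(\rho)\leq\epsilon$,
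\[
E(\theta\rho)\leq\tfrac14\big(E(\rho)+D(\theta^2\rho)\big).
\]
\end{prop}

\begin{proof}
Let $u=\sum a_lR^{\mu_l}\psi_l$ be admissible on $\mfC^*\cap B_4$, with no term of degree two. Define $E_u$ and $D_u$ as above, with $(\mfC,u)$ in place of $(N,\beta)$. Put $b_l=4^{n+2\mu_l}a_l^2/(n+2\mu_l)$. By Lemma~\ref{lem: expansion} and $|\nabla u|\geq|\del_Ru|$, for $\rho\leq1$ we have
\[
E_u(\rho)^2=\sum_{l\geq1}b_l\rho^{2(\mu_l-2)},\qquad\sum_{0<\mu_l<2}b_l\rho^{2(\mu_l-2)}\leq C(\mfC)D_u(\rho)^2 .
\]
Let $\gamma=\min\{|\mu_l-2|:\mu_l\neq2\}>0$. Treating the terms with $\mu_l>2$ and $\mu_l<2$ separately gives
\[
E_u(\theta)^2\leq\theta^{2\gamma}\big(E_u(1)^2+C(\mfC)D_u(\theta^2)^2\big).
\]
We can therefore fix $\theta\in(0,\frac12)$ so that every such $u$ satisfies
\begin{equation}\label{eq: linear}
E_u(\theta)\leq\tfrac15\big(E_u(1)+D_u(\theta^2)\big).
\end{equation}

If no $\epsilon$ works, there are $\rho_i\to0$ with $N_{\rho_i}\to\mfC$ and
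\begin{equation}\label{eq: contra}
E(\theta\rho_i)>\tfrac14\big(E(\rho_i)+D(\theta^2\rho_i)\big).
\end{equation}
Then $E(\theta\rho_i)>0$, and hence $\delta_i:=E(\rho_i)>0$. Subtract a constant from $\rho_i^{-2}\beta(\rho_i\,\cdot)$ to get a primitive $\beta_i$ on $N_{\rho_i}$ with $\|\beta_i\|_{L^2(N_{\rho_i}\cap B_4)}=\delta_i$. Let $u$ be the limit given by Proposition~\ref{prop: potential}. Fatou's lemma gives $E_u(1)\leq1$ and $D_u(\theta^2)\leq\liminf D(\theta^2\rho_i)/\delta_i$. By \eqref{eq: bddConv}, $E(\theta\rho_i)/\delta_i\to E_u(\theta)<\infty$. So \eqref{eq: contra} yields $E_u(\theta)\geq\frac14(1+D_u(\theta^2))$, contradicting \eqref{eq: linear}.
\end{proof}

It remains to sum this inequality over scales.

\begin{proof}[Proof of Theorem~\ref{thm: main1}]
Differentiating $\int_{N_s}\phi=s^{-n}\int_N\phi(X/s)$ and using \eqref{eq: firstVar} gives
\[
s\frac{d}{ds}\int_{N_s}\phi=-\int_{N_s}\langle X^\perp,\onab\phi\rangle .
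\]
For the test functions in the definition of $\Phi$, the right side is at most $CD(s)$ in absolute value. Also $D(s)\leq\theta^{-(n+2)/2}D(\rho)$ for $\theta\rho\leq s\leq\rho$. So there is a constant $C_0$ such that, for small $\rho$,
\begin{equation}\label{eq: drift}
|\Phi(s)-\Phi(\rho)|\leq C_0E(\rho)\quad\text{whenever }\theta\rho\leq s\leq\rho .
\end{equation}

By \eqref{eq: start} and \eqref{eq: DE} we can choose $\rho_0\leq\epsilon$, so small that \eqref{eq: DE} and \eqref{eq: drift} hold for all $\rho\leq\rho_0$, with
\[
\Phi(\rho_0)+2C_0\Big(E(\rho_0)+\sup_{\rho\leq\rho_0}D(\rho)\Big)\leq\epsilon .
\]
Write $E_j,D_j,\Phi_j$ for the values at $\theta^j\rho_0$. Suppose that $\Phi_j\leq\epsilon$ for all $j<p$, as is true when $p=1$. Proposition~\ref{prop: three} gives $E_{j+1}\leq\frac14(E_j+D_{j+2})$ for these $j$. Sum over $l\leq j<p$, use $D_j\leq E_j$ for $j\leq p$, and absorb the repeated terms on the left. The result is
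\begin{equation}\label{eq: sum}
\sum_{j=l+1}^pE_j\leq\tfrac12(E_l+D_{p+1})\qquad(0\leq l<p).
\end{equation}
By \eqref{eq: drift} and the case $l=0$,
\[
\Phi_p\leq\Phi_0+C_0\sum_{j=0}^{p-1}E_j\leq\Phi_0+2C_0(E_0+D_{p+1})\leq\epsilon .
\]
By induction, \eqref{eq: sum} holds for every $p$.

Let $p\to\infty$. Since $D_{p+1}\to0$, the tails $T_l=\sum_{j\geq l}E_j$ are finite and satisfy $T_{l+1}\leq\frac12(T_l-T_{l+1})$. Hence $T_l\leq3^{-l}T_0$. By \eqref{eq: drift}, the oscillation of $\Phi$ on $(0,\theta^l\rho_0]$ is at most $2C_0T_l$, and by \eqref{eq: start} its infimum there is $0$. Therefore
\begin{equation}\label{eq: rate}
\Phi(\rho)\leq C\rho^{\alpha_0}\quad\text{for }\rho\leq\rho_0,\qquad\text{where }\theta^{\alpha_0}=\tfrac13 .
\end{equation}
In particular $N_\rho\to\mfC$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main2}]
Suppose that $p\in\overline B_1$ lies in one of the sets $\supp N_\rho$ and $\mfC$, and that $B_s(p)$ misses the other, where $s<1$. Take $\phi\in C^1_c(B_s(p))$ with $\phi\geq0$, $|\onab\phi|\leq1$, and $\phi\geq s/4$ on $B_{s/2}(p)$. The lower mass bound in (F1) gives $\Phi(\rho)\geq c(n)s^{n+1}$.

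Put $\alpha=\alpha_0/(n+1)$. By \eqref{eq: rate}, for small $\rho$ each point of either set in $\overline B_1$ lies within $s=C\rho^\alpha$ of the other set. Since $\mfC$ is a cone, each point of $\mfC\cap\overline B_{1+s}$ is within $s$ of $\mfC\cap\overline B_1$, and each point of $\mfC\cap\overline B_1$ is within $s$ of $\mfC\cap\overline B_{1-s}$. It follows that the Hausdorff distance in the statement is at most $2s$.
\end{proof}

\end{document}
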